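\documentclass[reqno,11pt]{amsart}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BML}{B_{\rm ML}}
\newcommand{\Vcr}{V_h^{CR}}
\newcommand{\jump}[1]{\lbrack\!\lbrack #1\rbrack\!\rbrack}
\newcommand{\av}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tn}[1]{|\kern-1pt|\kern-1pt|#1|\kern-1pt|\kern-1pt|}

\begin{document}

\title[Uniform multilevel preconditioners for jump coefficients]
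{Uniform Multilevel Preconditioners for Discontinuous Galerkin Approximations of Elliptic Problems with Arbitrary Jump Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an additive multilevel preconditioner of BPX type for interior penalty discontinuous Galerkin, Crouzeix--Raviart and conforming discretizations of a diffusion problem whose coefficient is constant on the elements of a coarse mesh. Its condition number is bounded independently of the coefficient, the number of subdomains and the number of levels. No eigenvalues are discarded and no quasi-monotonicity is assumed. The result holds in every dimension $d\ge2$ and on every shape-regular mesh that resolves the coarse one. The cost is linear, apart from one coarse solve. The method lets the coarse functions jump between subdomains, and damps these jumps during prolongation at rates given by a nodewise recursion.

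We also determine the order of the effective condition number of the standard BPX preconditioner for Crouzeix--Raviart elements, for every coefficient. The quadratic growth in the number of levels allowed by the bound of Ayuso de Dios, Holst, Zhu and Zikatanov does occur, although their experiments suggested linear growth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the iterative solution of finite element discretizations of
\begin{equation}\label{eq:model}
-\nabla\cdot(\kappa\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz polyhedron, and $\kappa$ takes an arbitrary positive value $\kappa_K$ on each element $K$ of a coarse mesh $\cT_0$. The contrast $\cJ(\kappa)=\max\kappa/\min\kappa$ may be very large. For a preconditioned operator with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\le\lambda_{\max}$, we write $\cK=\lambda_{\max}/\lambda_1$ for the condition number and $\cK_m=\lambda_{\max}/\lambda_{m+1}$ for the $m$-th effective condition number.

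Ayuso de Dios, Holst, Zhu and Zikatanov \cite{AHZZ} reduced the piecewise linear interior penalty (IP) discontinuous Galerkin (DG) methods for \eqref{eq:model} to a Crouzeix--Raviart (CR) problem. They preconditioned the latter by a BPX operator $\BML$ \cite{BPX} built on $J$ uniform refinements of $\cT_0$. Their main result \cite[Theorem 5.11]{AHZZ} is
\begin{equation}\label{eq:old}
\cK(\BML A)\lesssim \cJ(\kappa)J^2,\qquad \cK_{m_0}(\BML A)\lesssim J^2,
\end{equation}
where $m_0$ counts the floating subdomains. They observed only linear growth of the effective condition number in their computations, and left this discrepancy open.

The second bound in \eqref{eq:old} goes back to Xu and Zhu \cite{XZ} in the conforming case. Bounds of the same type are known for bisection grids \cite{CHXZ}, for the CR $V$-cycle \cite{Zhu} and for reaction--diffusion problems \cite{KXZ}. Oswald \cite{Os99} determined how large the ordinary condition number of the conforming BPX method can be. Uniform bounds hold if $\kappa$ is quasi-monotone, and nonstandard coarse spaces give polylogarithmic bounds in general \cite{DSW,Sa}. Conditions of quasi-monotone type are still needed in recent work on Schwarz methods for DG discretizations \cite{CH,LZ}; see also \cite{HL} for the related weighted $L^2$ projections.

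Uniform bounds without such conditions have been reached by other kinds of methods. The algebraic multilevel iterations of \cite{AV,KM} do so on uniformly refined meshes in two and three dimensions. They are polynomially stabilized $W$-cycles, which visit the coarse levels exponentially often, and their cost estimates rely on geometric growth of the number of unknowns. Cho, Nepomnyaschikh and Park \cite{CNP} treat cross points for conforming elements in the plane by domain decomposition. We know of no earlier multilevel method that visits each level once and has a bounded condition number for all coefficients.

This article gives such a method. Our main result, Theorem~\ref{thm:main}, replaces both estimates in \eqref{eq:old} by
\[
\cK(BA)\lesssim 1 .
\]
It applies to DG and conforming elements of any fixed degree and to CR elements, in any dimension, on any shape-regular mesh that resolves $\cT_0$. The mesh may be arbitrarily graded, and it need not come from a refinement procedure. One application of $B$ consists of one restriction sweep, one coarse solve and one prolongation sweep.

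We also show that the preconditioner had to be changed. Theorem~\ref{thm:sharp} states that, for every fixed $m\ge\#\cT_0$,
\[
\cK_m(\BML A)\simeq\min\{J^2,\mu^{-1}\},
\]
where $\mu$ is an explicit local eigenvalue determined by $\kappa$. The lower bound holds for every fixed $m$. For the test problem of \cite{AHZZ} one has $\mu\simeq1/\cJ(\kappa)$, so no bound that is linear in $J$ and uniform in $\kappa$ can hold.

The following picture motivates the construction. Suppose two highly conducting regions touch at a point in the plane, and let $s_j$ be the difference between the values of a function in the two regions at distance $2^{-j}$ from that point. This mismatch has energy of order $\sum(s_j-s_{j-1})^2+\mu\sum s_j^2$. Continuous coarse functions cannot represent it, and $\BML$ charges $\sum s_j^2$ for it. We let the coarse functions be multivalued on the boundaries of the coarse elements, and let the prolongation damp the mismatch at the rate that minimizes the energy. These rates are found by eliminating the levels from fine to coarse, one node at a time. The elimination is not exact, but its error is an explicit sum of variances located on the boundaries of the coarse elements. That sum can be bounded without any information on $\kappa$.

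Several ingredients come from earlier work. Spaces that are conforming inside the subdomains and discontinuous between them were used for \eqref{eq:model} in \cite{Dr,DGS}. Coefficient-dependent prolongations go back to \cite{ABDP}, and the auxiliary space technique to \cite{Ne,Xu96}. An auxiliary graded hierarchy for an unstructured mesh is used in \cite{GWX}. Our elimination has the form of the Riccati recursion of linear-quadratic control. The test functions in \S\ref{sec:sharp} are multilevel versions of the logarithmic examples of \cite{Xu91,Os99}. We do not study the dependence on the polynomial degree or the multiplicative version of the method, and we report no computations.

\subsection*{Outline of the paper}
Section~\ref{sec:dg} describes the discretizations. In \S\ref{sec:decomp} we build the multilevel decomposition of a broken finite element space, and in \S\ref{sec:robust} we prove that it is uniformly stable. The solvers for \eqref{eq:model} are derived in \S\ref{sec:solvers}. Section~\ref{sec:sharp} treats the standard BPX preconditioner. Two lemmas on meshes are proved in the Appendix.

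The constants hidden in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $d$, the polynomial degree, the shape regularity of the meshes and the constants in \eqref{eq:ass} below. In \S\ref{sec:sharp} they also depend on the quasi-uniformity of $\cT_0$. We write $\|\cdot\|_G$ for the norm of $L^2(G)$ and $|\cdot|_{1,G}$ for the seminorm of $H^1(G)$.

\section{Discontinuous Galerkin Methods}\label{sec:dg}

All meshes are conforming, consist of closed simplices and are uniformly shape regular. Since $\Omega$ is Lipschitz, elements of a mesh that touch have comparable diameters. Let $\Th$ be any mesh each of whose elements $T$ lies in some $K\in\cT_0$. Neither $\Th$ nor $\cT_0$ has to be quasi-uniform.

On an interior face $e=T^+\cap T^-$ we put $\jump v=v^+-v^-$ and $\kappa_e=2\kappa^+\kappa^-/(\kappa^++\kappa^-)$. On a boundary face of $T$ we put $\jump v=v$ and $\kappa_e=\kappa_T$. The same notation is used for the faces $F$ of $\cT_0$. With $h_T$ and $h_e$ denoting diameters, set
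\[
|v|_{1,\kappa}^2=\sum_{T}\kappa_T|v|_{1,T}^2,\qquad
\tn v^2=|v|_{1,\kappa}^2+\sum_e\kappa_eh_e^{-1}\|\jump v\|_e^2,\qquad
\|v\|_*^2=\sum_T\kappa_Th_T^{-2}\|v\|_T^2 .
\]
Since $\kappa_e\le2\kappa^\pm$, inverse inequalities give
\begin{equation}\label{eq:inv}
\tn v\lesssim\|v\|_*\qquad\text{for piecewise polynomials $v$ of bounded degree.}
\end{equation}

Let $V_h$ be one of the following spaces on $\Th$: the DG space $V_h^{DG}$ of degree $p\ge1$, the piecewise linear CR space $\Vcr$, or the conforming space $V_h^{\rm conf}\subset H^1_0(\Omega)$ of degree $p\ge 1$. Functions in $\Vcr$ vanish at the barycenters of the boundary faces. We consider any bilinear form $\cA$ on $V_h$ with
\begin{equation}\label{eq:ass}
|\cA(v,w)|\lesssim\tn v\,\tn w,\qquad \cA(v,v)\gtrsim\tn v^2,
\end{equation}
and denote by $A:V_h\to V_h'$ the associated operator.

On $\Vcr$ and $V_h^{\rm conf}$, the form $\sum_T\kappa_T(\nabla v,\nabla w)_T$ satisfies \eqref{eq:ass}. On $V_h^{DG}$ so do the weighted IP forms
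\[
\sum_T\kappa_T(\nabla v,\nabla w)_T+\sum_e\kappa_e\int_e\Big(-\av{\partial_\nu v}\jump w+\theta\jump v\av{\partial_\nu w}+\alpha h_e^{-1}\jump v\jump w\Big),\qquad\theta\in\{-1,0,1\},
\]
if $\alpha$ is large enough. Here $\av\cdot$ is the arithmetic mean and $\nu$ points out of $T^+$. For $p=1$ the weakly penalized variants are covered as well. See \cite[\S2]{AHZZ} and \cite{Dr,DE}.

\subsection*{Uniform meshes}
Let $\cT_0,\cT_1,\dots$ be the nested meshes obtained by uniform refinement. Inside $K\in\cT_0$, the elements of $\cT_j$ have diameter comparable to
\[
h_j:=2^{-j}\operatorname{diam}K .
\]
We suppress the dependence of $h_j$ on $K$. Let $Y_j$ be the space of functions that are continuous and piecewise linear with respect to $\cT_j$ on each $K$ separately. No continuity between coarse elements and no boundary condition is imposed. Define $Y_h$ in the same way from $\Th$.

We use the two halves of the classical multilevel norm equivalence on a single simplex $K$ \cite{BY,Os94,Xu92}. If $w\in H^1(K)$ and $q_j$ is its $L^2(K)$ projection onto $Y_j|_K$, then
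\begin{equation}\label{eq:jackson}
|q_0|_{1,K}^2+\sum_{j\ge0}h_j^{-2}\|w-q_j\|_K^2\lesssim|w|_{1,K}^2 .
\end{equation}
For any finite family $\delta_j\in Y_j$,
\begin{equation}\label{eq:scs}
\Big|\sum_{j\ge1}\delta_j\Big|_{1,K}^2\lesssim\sum_{j\ge1}h_j^{-2}\|\delta_j\|_K^2 .
\end{equation}
In addition, Young's convolution inequality gives, for any $\delta_i\in L^2(K)$,
\begin{equation}\label{eq:hardy}
\sum_{j\ge0}h_j^{-2}\Big\|\sum_{i>j}\delta_i\Big\|_K^2\lesssim\sum_{i\ge1}h_i^{-2}\|\delta_i\|_K^2 .
\end{equation}

\section{Space decomposition of the broken space}\label{sec:decomp}

\subsection{The broken problem}
For $x\in\overline\Omega$ let $\cT_0(x)$ be the set of coarse elements containing $x$. A function $u$ in $Y_j$ or $Y_h$ has a \emph{vector} of values $u(x)=(u_K(x))\in\R^{\cT_0(x)}$. For a vertex $z$ of $\Th$, let $\omega_z$ be the union of the elements of $\Th$ containing $z$, and let $h_z$ be the largest of their diameters.

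For each vertex $z$ of $\Th$, suppose we are given a subspace $C_z\subset\R^{\cT_0(z)}$ and a nonnegative quadratic form $\ell_z$ on $C_z$. We require that $C_z=\R$ and $\ell_z=0$ if $z$ is interior to a coarse element. Put
\begin{equation}\label{eq:b}
Y=\{u\in Y_h:\ u(z)\in C_z\text{ for all }z\},\qquad b(u,u)=|u|_{1,\kappa}^2+\sum_z\ell_z(u(z)),
\end{equation}
and assume that $b$ is positive definite on $Y$. We shall need two choices.
\begin{itemize}
\item[(N)] $C_z=\R^{\cT_0(z)}$ and $\ell_z=h_z^{d-2}L_z$, where
\[
L_x(c)=\sum_{F\ni x}\kappa_F\jump c_F^2 .
\]
The sum runs over the faces of $\cT_0$, including those on $\partial\Omega$. Then $Y=Y_h$.
\item[(C)] $C_z$ consists of the constant vectors if $z\in\Omega$, and $C_z=\{0\}$ if $z\in\partial\Omega$; moreover $\ell_z=0$. Then $Y$ is the conforming piecewise linear space.
\end{itemize}
In both cases, the equivalence of nodal and $L^2$ norms on each face gives
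\begin{equation}\label{eq:bnorm}
b(u,u)\simeq\tn u^2\qquad\text{for }u\in Y .
\end{equation}

\subsection{Nodes}
For a vertex $z$ of $\Th$, let $j(z)$ be the least $j\ge0$ such that every element of $\cT_j$ containing $z$ lies in $\omega_z$. Put $J=\max_zj(z)$.

A \emph{node} $n$ is either a pair $(j,x)$, with $x$ a vertex of $\cT_j$, or a vertex $z$ of $\Th$. Nodes of the second kind are called \emph{leaves}. We write $x_n$ for the position of $n$, and $h_n$ for $h_j$ or $h_z$, respectively. The \emph{parent level} of $(j,x)$, $j\ge1$, is $j-1$, and the parent level of a leaf $z$ is $j(z)$.

Let $\phi_{i,x'}$ be the continuous hat function of $\cT_i$ at $x'$. If $n$ has parent level $i$, its \emph{parents} are the nodes $n'=(i,x')$ for which
\[
\theta_{nn'}:=\phi_{i,x'}(x_n)>0 ,
\]
and $n$ is a \emph{child} of each of them. There are at most $d+1$ parents, and their weights $\theta_{nn'}$ sum to one. The parents are the vertices of the smallest simplex of $\cT_i$ that contains $x_n$. Therefore $\cT_0(x_n)\subset\cT_0(x_{n'})$. Whenever a vector attached to $n'$ is used at $n$, we restrict it to the components in $\cT_0(x_n)$. Also, the children of a node interior to a coarse element are interior to that element.

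Let $\Lambda$ consist of the leaves and all their ancestors. It contains the set $\Lambda_0$ of all nodes of level $0$, and we write $\Lambda_+=\Lambda\setminus\Lambda_0$. From now on only children that belong to $\Lambda$ are considered. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:count}
We have $h_{j(z)}\simeq h_z$ on every $K\in\cT_0(z)$, and $\#\Lambda\lesssim\#\Th$.
\end{lemma}

\subsection{Prolongation and local solvers}
For $n\in\Lambda$ and $c\in\R^{\cT_0(x_n)}$ let
\[
a_n(c)=\sum_{K\in\cT_0(x_n)}\kappa_Kh_n^{d-2}c_K^2 .
\]
Put $C_n=C_z$ if $n$ is the leaf $z$, and $C_n=\R^{\cT_0(x_n)}$ if $n$ is not a leaf. Treating children before their parents, we define nonnegative quadratic forms $g_n$ on $C_n$ and $\gamma_n$ on $\R^{\cT_0(x_n)}$ by
\begin{align}
g_z&=\ell_z\quad\text{at a leaf},\qquad\quad g_{n'}=\sum_{n\text{ child of }n'}\theta_{nn'}\gamma_n\quad\text{at any other node},\label{eq:g}\\
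\gamma_n(c)&=\min_{\eta\in C_n}\big\{a_n(\eta-c)+g_n(\eta)\big\}.\label{eq:gamma}
\end{align}
The minimizer in \eqref{eq:gamma} depends linearly on $c$, and we denote it by $M_nc$. We also let $r_n=a_n+g_n$, which is a positive definite form on $C_n$. If $C_n$ is the whole space, then in matrix notation
\[
M_n=(a_n+g_n)^{-1}a_n,\qquad\gamma_n=a_n-a_n(a_n+g_n)^{-1}a_n .
\]
All these matrices have order at most $\#\cT_0(x_n)\lesssim1$. Completing the square gives
\begin{equation}\label{eq:square}
a_n(\eta-c)+g_n(\eta)=\gamma_n(c)+r_n(\eta-M_nc),\qquad\eta\in C_n .
\end{equation}
We shall use only two further properties:
\begin{equation}\label{eq:props}
0\le\gamma_n\le a_n,\qquad\quad\gamma_n=0\ \text{ if $x_n$ is interior to a coarse element.}
\end{equation}
The first follows by taking $\eta=0$ in \eqref{eq:gamma}. The second follows by induction from the leaves, which also shows that $g_n=0$ and $M_n=1$ at such nodes.

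A \emph{configuration} is a family $U=(U_n)_{n\in\Lambda}$ with $U_n\in C_n$. Its values on $\Lambda_0$ define a function $u_0\in Y_0$, and its values at the leaves define a function $u\in Y$. For $n\in\Lambda_+$ set
\begin{equation}\label{eq:y}
\overline U_n=\sum_{n'}\theta_{nn'}U_{n'},\qquad y_n=U_n-M_n\overline U_n\in C_n .
\end{equation}
The map $U\mapsto y=(u_0,(y_n)_{n\in\Lambda_+})$ is a linear bijection, because $U$ can be recovered from $y$ level by level. So $Py:=u$ defines a linear map onto $Y$. Finally, let
\begin{equation}\label{eq:R}
b_0(u_0,u_0)=|u_0|_{1,\kappa}^2+\sum_{n\in\Lambda_0}g_n(u_0(x_n)),\qquad
R(y,y)=b_0(u_0,u_0)+\sum_{n\in\Lambda_+}r_n(y_n).
\end{equation}

The next identity is the key to the analysis.

\begin{lemma}\label{lem:identity}
For every configuration, $R(y,y)=E(U)+D(U)$, where
\begin{align*}
E(U)&=|u_0|_{1,\kappa}^2+\sum_{n\in\Lambda_+}a_n(U_n-\overline U_n)+\sum_z\ell_z(u(z)),\\
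D(U)&=\sum_{n\in\Lambda_+}\sum_{n'}\theta_{nn'}\gamma_n(U_{n'}-\overline U_n)\ \ge0 .
\end{align*}
\end{lemma}

\begin{proof}
Take $\eta=U_n$ and $c=\overline U_n$ in \eqref{eq:square}, and sum over $\Lambda_+$:
\begin{equation}\label{eq:sum}
\sum_{n\in\Lambda_+}a_n(U_n-\overline U_n)+\sum_{n\in\Lambda_+}g_n(U_n)=\sum_{n\in\Lambda_+}\gamma_n(\overline U_n)+\sum_{n\in\Lambda_+}r_n(y_n).
\end{equation}
Since $\gamma_n$ is quadratic and $\overline U_n$ is a convex combination,
\[
\gamma_n(\overline U_n)=\sum_{n'}\theta_{nn'}\gamma_n(U_{n'})-\sum_{n'}\theta_{nn'}\gamma_n(U_{n'}-\overline U_n).
\]
Summing over $n$ and using \eqref{eq:g}, we get
\[
\sum_{n\in\Lambda_+}\gamma_n(\overline U_n)=\sum_{n'\in\Lambda\text{ not a leaf}}g_{n'}(U_{n'})-D(U).
\]
Insert this in \eqref{eq:sum}. The terms $g_n(U_n)$ cancel, except for those at the leaves on the left and those on $\Lambda_0$ on the right. Adding $|u_0|_{1,\kappa}^2$ to both sides gives the claim.
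\end{proof}

\section{Robust preconditioner on the broken space}\label{sec:robust}

We define
\begin{equation}\label{eq:BY}
B_Y=PR^{-1}P^T:\ Y'\to Y .
\end{equation}
Its action is computed as follows. We use the same letter for a quadratic form and for its bilinear form.

\begin{algorithm}\label{alg}
Let a functional on $Y$ be given in the form $u\mapsto\sum_zf_z\cdot u(z)$.
\begin{enumerate}
\item[1.] From fine to coarse, compute $f_{n'}=\sum_{n\text{ child of }n'}\theta_{nn'}M_n^Tf_n$, filling missing components with zeros.
\item[2.] Find $u_0\in Y_0$ with $b_0(u_0,w)=\sum_{n\in\Lambda_0}f_n\cdot w(x_n)$ for all $w\in Y_0$. Put $U_n=u_0(x_n)$ on $\Lambda_0$.
\item[3.] From coarse to fine, find $y_n\in C_n$ with $r_n(y_n,\eta)=f_n\cdot\eta$ for all $\eta\in C_n$, and put $U_n=M_n\overline U_n+y_n$.
\end{enumerate}
The output is the function with the values $U_z$ at the leaves.
\end{algorithm}

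Inside the coarse elements, this is the usual BPX algorithm with diagonal scaling. Once the parents of the nodes have been listed, the recursion \eqref{eq:g}--\eqref{eq:gamma} and Steps 1 and 3 take $O(\#\Th)$ operations, by Lemma~\ref{lem:count}. Step 2 is a sparse system with $(d+1)\#\cT_0$ unknowns.

\begin{theorem}\label{thm:broken}
The form $b_0$ is positive definite, and
\[
(B_Y^{-1}u,u)\simeq b(u,u)\qquad\text{for all }u\in Y .
\]
The constants depend only on $d$ and the shape regularity. In particular, they are independent of $\kappa$, of $J$, of $\#\cT_0$ and of the data $C_z,\ell_z$.
\end{theorem}

We use the standard formula of additive Schwarz theory \cite{Ne,Xu96}: if $P$ is onto and $R$ is symmetric positive definite, then
\begin{equation}\label{eq:asm}
\big((PR^{-1}P^T)^{-1}u,u\big)=\min_{Py=u}R(y,y).
\end{equation}
We also need to compare functions on $\Th$ with functions on the uniform meshes. The proof of the next lemma is in the Appendix.

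\begin{lemma}\label{lem:transfer}
Fix $K\in\cT_0$. Let $u\in Y_h$ and $u_j\in Y_j$ for $0\le j\le J$, all restricted to $K$, and put
\[
\Delta=\sum_{z\in K}h_z^{d-2}|u(z)-u_{j(z)}(z)|^2 .
\]
Then, for every $w\in H^1(K)$,
\begin{align}
|u|_{1,K}^2&\lesssim\Delta+|w|_{1,K}^2+\sum_{j=0}^Jh_j^{-2}\|w-u_j\|_K^2,\label{eq:tr1}\\
\Delta&\lesssim|u|_{1,K}^2+\sum_{j=0}^Jh_j^{-2}\|u-u_j\|_K^2 .\label{eq:tr2}
\end{align}
\end{lemma}

\subsection{Boundedness}

\begin{lemma}\label{lem:upper}
For every configuration, $b(u,u)\lesssim E(U)$.
\end{lemma}

\begin{proof}
For $1\le j\le J$, let $\delta_j\in Y_j$ have the value $U_n-\overline U_n$ at the nodes $n=(j,x)$ in $\Lambda$, and the value zero at the other nodes of level $j$. Put $u_j=u_0+\delta_1+\dots+\delta_j$. The parents of a node in $\Lambda$ belong to $\Lambda$. By induction, therefore, $u_j(x)=U_n$ for every $n=(j,x)\in\Lambda$. Hence $\overline U_z=u_{j(z)}(z)$ at every leaf.

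Apply \eqref{eq:tr1} with $w=u_J$, and estimate its last two terms by \eqref{eq:scs} and \eqref{eq:hardy}. On each $K$ this gives
\[
|u|_{1,K}^2\lesssim\Delta+|u_0|_{1,K}^2+\sum_{j=1}^Jh_j^{-2}\|\delta_j\|_K^2
\simeq|u_0|_{1,K}^2+\sum_{n\in\Lambda_+,\ x_n\in K}h_n^{d-2}(U_n-\overline U_n)_K^2 .
\]
Multiply by $\kappa_K$, sum over $K$, and add $\sum_z\ell_z(u(z))$.
\end{proof}

\subsection{A stable decomposition}

\begin{lemma}\label{lem:lower}
Every $u\in Y$ is the leaf function of a configuration with $E(U)+D(U)\lesssim b(u,u)$.
\end{lemma}

\begin{proof}
Let $q_j\in Y_j$ be the $L^2$ projection of $u$, taken on each $K$ separately. Set $U_{(j,x)}=q_j(x)$ and $U_z=u(z)$. If $n$ has parent level $j$, then $\overline U_n=q_j(x_n)$. Write $\delta_0=q_0$ and $\delta_j=q_j-q_{j-1}$. By \eqref{eq:jackson} and the inverse inequality,
\begin{equation}\label{eq:deltas}
\sum_{j\ge0}|\delta_j|_{1,K}^2\lesssim|q_0|_{1,K}^2+\sum_{j\ge1}h_j^{-2}\|\delta_j\|_K^2\lesssim|u|_{1,K}^2 .
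\end{equation}
The terms $a_n(U_n-\overline U_n)$ of $E(U)$ are controlled by \eqref{eq:deltas} when $n$ is not a leaf, and by \eqref{eq:tr2} and \eqref{eq:jackson} when it is. Thus $E(U)\lesssim b(u,u)$.

We turn to $D(U)$. By \eqref{eq:props}, only nodes on the boundaries of the coarse elements contribute, and we may replace $\gamma_n$ by $a_n$. Consider such a node $n$, with parent level $j$, and let $K\in\cT_0(x_n)$. Choose $t\in\cT_j$ with $x_n\in t\subset K$. Then $t$ touches $\partial K$, and every parent $n'$ is a vertex of $t$. As $h_n\simeq h_j$,
\[
h_n^{d-2}(U_{n'}-\overline U_n)_K^2=h_n^{d-2}\big(q_j(x_{n'})-q_j(x_n)\big)_K^2\lesssim|q_j|_{1,t}^2 .
\]
Each $t$ is chosen a bounded number of times. Indeed, it contains boundedly many vertices of $\cT_{j+1}$. A leaf $z\in t$ with $j(z)=j$ satisfies $t\subset\omega_z$, and this is possible for at most $d+1$ leaves. Consequently
\begin{equation}\label{eq:D}
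D(U)\lesssim\sum_K\kappa_K\sum_{j=0}^J\|\nabla q_j\|_{\Sigma_j(K)}^2,
\end{equation}
where $\Sigma_j(K)$ is the union of the elements of $\cT_j$ in $K$ that touch $\partial K$.

Let $i\le j$. The set $\Sigma_j(K)$ lies within distance $Ch_j$ of $d+1$ hyperplanes, so it occupies a fraction $O(2^{i-j})$ of each element of $\cT_i$. Since $\nabla\delta_i$ is constant on those elements,
\[
\|\nabla q_j\|_{\Sigma_j(K)}\le\sum_{i=0}^j\|\nabla\delta_i\|_{\Sigma_j(K)}\lesssim\sum_{i=0}^j2^{(i-j)/2}|\delta_i|_{1,K}.
\]
Young's inequality and \eqref{eq:deltas} now bound the right-hand side of \eqref{eq:D} by a multiple of $|u|_{1,\kappa}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broken}]
Suppose that $b_0(u_0,u_0)=0$, and take the configuration with this $u_0$ and all $y_n=0$. Lemma~\ref{lem:identity} gives $E(U)=0$. So $U_n=\overline U_n$ on $\Lambda_+$, which means that $u=u_0$. Lemma~\ref{lem:upper} gives $u=0$. Thus $b_0$ and $R$ are positive definite.

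By \eqref{eq:asm} and Lemma~\ref{lem:identity}, $(B_Y^{-1}u,u)$ is the minimum of $E(U)+D(U)$ over the configurations with leaf function $u$. This minimum is $\gtrsim b(u,u)$ by Lemma~\ref{lem:upper}, and it is $\lesssim b(u,u)$ by Lemma~\ref{lem:lower}.
\end{proof}

\section{Solvers for the DG, Crouzeix--Raviart and conforming methods}\label{sec:solvers}

We use the choice (N) for $V_h^{DG}$ and $\Vcr$, and the choice (C) for $V_h^{\rm conf}$. For $V_h^{DG}$ and $V_h^{\rm conf}$, let $\iota:Y\to V_h$ be the inclusion. For $\Vcr$, define $\iota u$ by its values at the barycenters $m_e$ of the interior faces:
\[
(\iota u)(m_e)=\frac{\kappa^+u^+(m_e)+\kappa^-u^-(m_e)}{\kappa^++\kappa^-}.
\]
This is the CR component of $u$ in the splitting of \cite[\S3]{AHZZ}. Let $\mathbb D$ be the diagonal of the matrix of $\cA$ in the nodal basis of $V_h$. The preconditioner is
\begin{equation}\label{eq:B}
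B=\mathbb D^{-1}+\iota B_Y\iota^T .
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\kappa$ be any positive function that is constant on the elements of $\cT_0$, and let $\Th$ be any shape-regular mesh that resolves $\cT_0$. For each of the three spaces $V_h$,
\[
(B^{-1}v,v)\simeq\tn v^2\qquad\text{for all }v\in V_h .
\]
In particular, if $\cA$ is symmetric, then $\cK(BA)\le C$, with $C$ independent of $\kappa$, of the mesh sizes, of the number of levels and of $\#\cT_0$. The preconditioned conjugate gradient iterates then satisfy
\[
\|u-u^k\|_{A}\le2\Big(\frac{\sqrt C-1}{\sqrt C+1}\Big)^k\|u-u^0\|_{A}.
\]
\end{theorem}

For $v\in V_h$, define $\cO v\in Y_h$ by averaging \emph{within} each coarse element: $(\cO v)_K(z)$ is the arithmetic mean of the values $v|_T(z)$ over the elements $T\subset K$ that contain $z$. If $v$ is conforming, then $\cO v$ is its piecewise linear interpolant. So $\cO v\in Y$ in all three cases.

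\begin{lemma}\label{lem:aux}
For $u\in Y$ and $v\in V_h$,
\[
\|u-\iota u\|_*+\tn{\iota u}\lesssim\tn u,\qquad\|v-\cO v\|_*+\tn{\cO v}\lesssim\tn v .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, it suffices to bound the two $\|\cdot\|_*$ norms. The first is zero unless $V_h=\Vcr$. In that case, on an interior face,
\[
\kappa^+(u^+-\iota u)(m_e)^2=\kappa^+\Big(\frac{\kappa^-}{\kappa^++\kappa^-}\Big)^2\jump u(m_e)^2\le\kappa_e\jump u(m_e)^2 .
\]
The same bound holds on $T^-$ and on boundary faces. Multiply by $h_e^{d-2}$ and sum.

For the second norm, let $I_Tv$ be the linear interpolant of $v|_T$. Then $h_T^{-1}\|v-I_Tv\|_T\lesssim|v|_{1,T}$. Any two elements of $\Th$ in $K$ that contain $z$ are joined by a chain of bounded length through faces $e\ni z$ that do not lie in $\partial K$. Hence $h_T^{d-2}|v|_T(z)-(\cO v)_K(z)|^2$ is bounded by a multiple of the sum of $h_e^{-1}\|\jump v\|_e^2$ over such faces. On these faces $\kappa_e=\kappa_K$, so summation gives the claim.
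\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nodal basis function $\varphi$ is nonconstant on each element of its support. By scaling, \eqref{eq:inv} and \eqref{eq:ass}, it satisfies $\cA(\varphi,\varphi)\simeq\|\varphi\|_*^2$. Hence $(\mathbb Dw,w)\simeq\|w\|_*^2$ on $V_h$. Now \eqref{eq:asm}, Theorem~\ref{thm:broken} and \eqref{eq:bnorm} give
\[
(B^{-1}v,v)\simeq\min_{u\in Y}\big\{\|v-\iota u\|_*^2+\tn u^2\big\}.
\]
For every $u\in Y$ we have $\tn v\le\tn{v-\iota u}+\tn{\iota u}\lesssim\|v-\iota u\|_*+\tn u$. For $u=\cO v$, Lemma~\ref{lem:aux} gives
\[
\|v-\iota u\|_*+\tn u\le\|v-u\|_*+\|u-\iota u\|_*+\tn u\lesssim\tn v .
\]
This proves the equivalence. The other statements follow from \eqref{eq:ass} and the usual conjugate gradient estimate.
\end{proof}

The same operator $B$ serves for the non-symmetric IP methods. No solve with the symmetric part of $A$ is needed.

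\begin{corollary}
Let $\cA$ be any form satisfying \eqref{eq:ass}. There are $\omega>0$ and $\varrho<1$, with the same independence as in Theorem~\ref{thm:main}, such that $\|I-\omega BA\|_{B^{-1}}\le\varrho$. Consequently, GMRES for $BA$ in the $B^{-1}$ inner product reduces the residual by a factor of at most $\varrho^k$ in $k$ steps.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:ass}, we have $(BAv,v)_{B^{-1}}\ge c_1\|v\|_{B^{-1}}^2$ and $\|BAv\|_{B^{-1}}\le c_2\|v\|_{B^{-1}}$ with uniform constants. Take $\omega=c_1/c_2^2$ and $\varrho^2=1-c_1^2/c_2^2$.
\end{proof}

\section{The effective condition number of the standard BPX preconditioner}\label{sec:sharp}

We return to the setting of \cite{AHZZ}. The mesh $\cT_0$ is quasi-uniform of size $H$, we take $h_j=2^{-j}H$ and $\Th=\cT_J$ with $J\ge1$, and $A$ is the CR operator. Let $W_j=Y_j\cap H_0^1(\Omega)$ for $j\le J$, let $W_{J+1}=\Vcr$, and write
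\[
\|w\|_j^2=h_j^{-2}\int_\Omega\kappa w^2 .
\]
The preconditioner $\BML$ uses an exact solver on $W_0$, and Jacobi or symmetric Gauss--Seidel smoothers on $W_1,\dots,W_{J+1}$. It satisfies \cite[\S5.3]{AHZZ}
\begin{equation}\label{eq:BML}
(\BML^{-1}v,v)\simeq\min\Big\{|w_0|_{1,\kappa}^2+\sum_{j=1}^{J+1}\|w_j\|_j^2:\ v=\sum_{j=0}^{J+1}w_j,\ w_j\in W_j\Big\}.
\end{equation}
We have $\lambda_{\max}(\BML A)\simeq1$. The upper bound follows from \eqref{eq:scs} and \eqref{eq:inv}, and the lower bound by testing with a CR basis function.

For any $x\in\overline\Omega$, let $C_x$ be defined as in (C). Let $\pi_x$ be the projection onto $C_x$ that is orthogonal for $|c|_\kappa^2=\sum_K\kappa_Kc_K^2$. The objects $\pi_x$ and $L_x$ depend only on the open simplex of $\cT_0$ that contains $x$, and $L_x(c)=L_x(c-\pi_xc)$. If $x$ is interior to a face $F$, a direct computation shows that
\begin{equation}\label{eq:face}
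|c-\pi_xc|_\kappa^2\le\kappa_F\jump c_F^2=L_x(c).
\end{equation}

A \emph{ridge} is a $(d-2)$-dimensional simplex $S$ of $\cT_0$. We write $S^\circ$ for its relative interior, and $\pi_S,L_S$ for $\pi_x,L_x$ with $x\in S^\circ$. When $d=2$, we have $S^\circ=S$ and $\|\cdot\|_S$ is the absolute value at that point. Define
\begin{equation}\label{eq:mu}
\mu=\min_{S}\ \min\big\{L_S(c):\ \pi_Sc=0,\ |c|_\kappa=1\big\}.
\end{equation}
Then $1/\cJ(\kappa)\lesssim\mu\lesssim1$.

\begin{theorem}\label{thm:sharp}
Let $0\le m<\dim\Vcr$. The eigenvalues of $\BML A$ satisfy
\begin{align}
\lambda_{m+1}&\lesssim\mu+(m+1)^2J^{-2},\label{eq:sharp1}\\
\lambda_{m+1}&\gtrsim\mu+J^{-2}\qquad\text{if }m\ge\#\cT_0 .\label{eq:sharp2}
\end{align}
Hence $\cK_m(\BML A)\gtrsim(m+1)^{-2}\min\{J^2,\mu^{-1}\}$ for every $m$, and $\cK_m(\BML A)\lesssim\min\{J^2,\mu^{-1}\}$ for $m\ge\#\cT_0$.
\end{theorem}

\begin{remark}
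In the experiments of \cite[\S6]{AHZZ}, the coefficient takes the values $1,\epsilon,1,\epsilon$ on the four quadrants around the origin. Let $c$ be the indicator of one of the two quadrants with the larger value. Then $L_0(c)\lesssim\min\kappa$ and $|c-\pi_0c|_\kappa^2\gtrsim\max\kappa$, so $\mu\simeq1/\cJ(\kappa)$. When $\cJ(\kappa)\ge J^2$, it follows that $\cK_m\gtrsim J^2/(m+1)^2$. The linear growth of $\cK_1$ seen there on five levels is therefore pre-asymptotic.
\end{remark}

We first construct the test functions. Fix a ridge $S$ and a vector $\xi$ that attain the minimum in \eqref{eq:mu}.

\begin{lemma}\label{lem:test}
Let $\zeta$ be a continuous function on $S$ that is piecewise linear with respect to $\cT_{j_0}$ and vanishes on $S\setminus S^\circ$. Let $s_0,\dots,s_J$ be real numbers with $s_j=0$ for $j\le j_0$, and put
\[
G=\|\zeta\|_S^2\sum_{j=1}^J\big((s_j-s_{j-1})^2+\mu s_j^2\big).
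\]
There is $v\in\Vcr$, linear in $s$ and linear in $\zeta$, such that $\tn v^2\lesssim G$ and
\begin{equation}\label{eq:test}
\|\zeta\|_S^2\sum_{j\in I}s_j^2\lesssim G+\sum_{j\in I}\|v-v_j\|_j^2
\end{equation}
for every $I\subset\{1,\dots,J\}$ and all $v_j\in W_j$.
\end{lemma}

\begin{proof}
Let $u_0=0$, and define $u_j\in Y_j$ at the vertices $x$ of $\cT_j$ by
\[
u_j(x)=s_j\zeta(x)\xi\quad\text{if }x\in S^\circ,\qquad\quad u_j(x)=\pi_xu_{j-1}(x)\quad\text{otherwise}.
\]
Then $u_j(x)\in C_x$ at all vertices off $S^\circ$. By induction, $u_j$ vanishes on $S\setminus S^\circ$. So $u_j=s_j\zeta\xi$ on all of $S^\circ$, and there $u_j-u_{j-1}=(s_j-s_{j-1})\zeta\xi$.

Let $x\notin S^\circ$ be a vertex of $\cT_j$. If a parent $x'$ of $x$ is not in $S^\circ$, the restriction of $u_{j-1}(x')$ belongs to $C_x$. Therefore
\[
u_{j-1}(x)-u_j(x)=s_{j-1}\sum_{x'\in S^\circ}\phi_{j-1,x'}(x)\,\zeta(x')\,(I-\pi_x)\xi .
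\]
This can be nonzero only if $x$ is interior to a face $F\supset S$. In that case $|(I-\pi_x)\xi|_\kappa^2\le\mu$, by \eqref{eq:face}. For $j\ge j_0$ we have $h_j^{d-2}\sum_{x\in S}\zeta(x)^2\simeq\|\zeta\|_S^2$, where the sum is over the vertices of $\cT_j$. We conclude that
\[
\sum_{j=1}^J\|u_j-u_{j-1}\|_j^2\lesssim G,\qquad h_J^{d-2}\sum_xL_x(u_J(x))\lesssim\mu s_J^2\|\zeta\|_S^2\le G .
\]
By \eqref{eq:scs} and \eqref{eq:bnorm}, $\tn{u_J}^2\lesssim G$. Put $v=\iota u_J$. Lemma~\ref{lem:aux} and \eqref{eq:hardy} give
\[
\tn v^2+\sum_{j=1}^J\|v-u_j\|_j^2\lesssim G .
\]
Finally, $\xi$ is a unit vector orthogonal to $C_x$ for $x\in S^\circ$. So $|u_j(x)-v_j(x)|_\kappa\ge|s_j\zeta(x)|$ at these vertices, and $s_j^2\|\zeta\|_S^2\lesssim\|u_j-v_j\|_j^2$. The triangle inequality yields \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Proof of \eqref{eq:sharp1}.} Let $\tau=\mu+(m+1)^2J^{-2}$. Since $\lambda_{\max}\lesssim1$, we may assume that $\tau$ is smaller than a suitable constant. Choose $j_0\lesssim1$ so that $S^\circ$ contains a vertex of $\cT_{j_0}$, and let $\zeta$ be the restriction to $S$ of its hat function. As $\tau$ is small, $J\ge2j_0$ and $m+1<J-j_0$. Let $s$ range over the span of the $m+1$ sequences
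\[
s_j=\sin\frac{k\pi(j-j_0)_+}{J-j_0},\qquad k=1,\dots,m+1 .
\]
On this space $G\lesssim\tau\|\zeta\|_S^2\sum s_j^2$.

Take a minimizing decomposition of $v$ in \eqref{eq:BML}, and put $v_j=w_0+\dots+w_j$. By \eqref{eq:hardy}, $\sum_{j=1}^J\|v-v_j\|_j^2\lesssim(\BML^{-1}v,v)$. Apply \eqref{eq:test} with $I=\{1,\dots,J\}$, and absorb $G$ into the left-hand side. This gives
\[
\|\zeta\|_S^2\sum_js_j^2\lesssim(\BML^{-1}v,v).
\]
In particular $s\mapsto v$ is injective. Thus $\tn v^2\lesssim\tau(\BML^{-1}v,v)$ on a space of dimension $m+1$, and \eqref{eq:sharp1} follows from the minimax principle.

\smallskip
\emph{Proof of \eqref{eq:sharp2}.} Consider those $v\in\Vcr$ for which $u=\cO v\in Y_J$ has mean zero on every $K$. They form a subspace of codimension at most $\#\cT_0$. Define $q_j$ and $\delta_j$ as in the proof of Lemma~\ref{lem:lower}, so that $q_J=u$. The Poincar\'e inequality on each $K$, \eqref{eq:deltas} and Lemma~\ref{lem:aux} give
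\begin{equation}\label{eq:all}
\sum_{j=0}^J\|\delta_j\|_j^2+\|v-u\|_J^2+\tn u^2\lesssim\tn v^2 .
\end{equation}
Let $v_j\in W_j$ have the nodal values $\pi_xq_j(x)$. We use \eqref{eq:BML} with $w_0=v_0$, $w_j=v_j-v_{j-1}$ for $1\le j\le J$, and $w_{J+1}=v-v_J$. Then \eqref{eq:all} yields
\begin{equation}\label{eq:X}
(\BML^{-1}v,v)\lesssim\tn v^2+\sum_{j=0}^Jh_j^{d-2}\sum_{x}|q_j(x)-\pi_xq_j(x)|_\kappa^2,
\end{equation}
where $x$ runs over the vertices of $\cT_j$. Split the double sum as $X_1+\dots+X_d$ according to the codimension $k$ of the open simplex of $\cT_0$ that contains $x$. Codimension $0$ contributes nothing.

Let $\sigma$ be a subsimplex of $K$ of codimension $k$. We have the inverse inequality $\|\delta_i\|_\sigma\lesssim h_i^{-k/2}\|\delta_i\|_K$. Hence, for the components in $K$,
\[
\Big(h_j^{d-2}\sum_{x\in\sigma}q_j(x)^2\Big)^{1/2}\simeq h_j^{(k-2)/2}\|q_j\|_\sigma\lesssim\sum_{i=0}^j2^{(i-j)(k-2)/2}\,h_i^{-1}\|\delta_i\|_K .
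\]
Since $|c-\pi_xc|_\kappa\le|c|_\kappa$, Young's inequality and \eqref{eq:all} give
\[
X_k\lesssim\tn v^2\quad(k\ge3),\qquad X_2\lesssim J^2\tn v^2 .
\]
Next, $q_j=u-\sum_{j<i\le J}\delta_i$. So on each coarse face $F$,
\[
h_j^{-1/2}\|\jump{q_j}\|_F\lesssim2^{(j-J)/2}h_J^{-1/2}\|\jump u\|_F+\sum_{K\supset F}\ \sum_{j<i\le J}2^{(j-i)/2}h_i^{-1}\|\delta_i\|_K .
\]
Using $\kappa_F\le2\kappa_K$, Young's inequality and \eqref{eq:all}, we obtain
\[
\sum_{j=0}^Jh_j^{d-2}\sum_xL_x(q_j(x))\simeq\sum_{j=0}^J\sum_F\kappa_Fh_j^{-1}\|\jump{q_j}\|_F^2\lesssim\tn v^2 .
\]
By \eqref{eq:face} and \eqref{eq:mu}, this gives $X_1\lesssim\tn v^2$ and $X_2\lesssim\mu^{-1}\tn v^2$. Altogether, \eqref{eq:X} becomes
\[
(\BML^{-1}v,v)\lesssim\min\{J^2,\mu^{-1}\}\tn v^2
\]
on our subspace. The minimax principle gives \eqref{eq:sharp2}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:test} also applies to the two-level preconditioner $B_{\rm TL}$ of \cite[\S5.1]{AHZZ} with coarse space $W_J$, for which $(B_{\rm TL}^{-1}v,v)\gtrsim\min_{\chi\in W_J}\|v-\chi\|_J^2$. Let $d=3$ and fix $m$. Choose $j_0$ so that $\zeta$ can range over a space of dimension $m+1$. Take $I=\{J\}$ and $s_j=(j-j_0)_+/(J-j_0)$. If $J\ge2j_0$ and $\mu\le J^{-2}$, then $G\lesssim J^{-1}\|\zeta\|_S^2$. For large $J$, it follows as above that $\cK_m(B_{\rm TL}A)\gtrsim J$. So the mesh-independent bound on the effective condition number stated in \cite[Theorem 5.2]{AHZZ} needs an additional hypothesis in three dimensions. Nothing in the present paper relies on that bound.
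\end{remark}

\appendix
\section{Transfer between the uniform meshes and $\Th$}

Let $\varphi_z$ be the hat function of $\Th$ at $z$. Each coarse element $K$ is convex, so $\varphi_z$ is Lipschitz on $K$ with constant $C/h_z$. This has two consequences. First, if $z\in K$, then $\omega_z$ contains all points of $K$ within distance $ch_z$ of $z$. Second,
\begin{equation}\label{eq:lip}
h_T\lesssim h_z+|y-z|\qquad\text{for }y\in T\subset K\text{ and every vertex }z\in K\text{ of }\Th .
\end{equation}
To see \eqref{eq:lip}, choose a vertex $z'$ of $T$ with $\varphi_{z'}(y)\ge1/(d+1)$. If $z'=z$, then $h_T\le h_z$. Otherwise $\varphi_{z'}(z)=0$, and so $|y-z|\gtrsim h_{z'}\ge h_T$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The elements of $\cT_{j(z)}$ that contain $z$ lie in $\omega_z$, so $h_{j(z)}\lesssim h_z$. The reverse inequality is clear if $j(z)=0$. If $j(z)\ge1$, then some element of $\cT_{j(z)-1}$ that contains $z$ is not contained in $\omega_z$, and so has diameter at least $ch_z$. The coarse elements containing $z$ have comparable diameters, and the first claim follows.

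Let $h(y)=h_T$ for $y$ in the interior of $T\in\Th$. Let $(j,x)\in\Lambda$ be an ancestor of the leaf $z$, and choose $K\in\cT_0(z)$. All nodes on a chain from $z$ to $(j,x)$ lie in $K$, and a step to a parent of level $i$ has length $O(h_i)$. Therefore $|x-z|\lesssim h_j$. Also $h_z\simeq h_{j(z)}\le h_j$. Choose an element $t\subset K$ of $\cT_j$ with vertex $x$. By \eqref{eq:lip}, $h\le Ch_j$ on $t$. Each $t$ is chosen for at most $d+1$ nodes. Hence the number of nodes in $\Lambda$ that are not leaves is at most a multiple of
\[
\sum_K\sum_{j\ge0}h_j^{-d}\,\big|\{y\in K:\ h(y)\le Ch_j\}\big|\lesssim\int_\Omega h(y)^{-d}\,dy\simeq\#\Th .
\]
The number of leaves is at most $(d+1)\#\Th$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\omega_z^K$ be the union of the elements of $\Th$ in $K$ that contain $z$, and let $w_z$ be the mean of $w$ over $\omega_z^K$. These patches have bounded overlap, and the Poincar\'e inequality on them gives
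\begin{equation}\label{eq:poinc}
\sum_{z\in K}h_z^{-2}\|w-w_z\|_{\omega_z^K}^2\lesssim|w|_{1,K}^2 .
\end{equation}
For each $z\in K$, choose $t_z\in\cT_{j(z)}$ with $z\in t_z\subset K$. Then $t_z\subset\omega_z^K$, and $t_z$ has diameter comparable to $h_z$. Since $u_{j(z)}-w_z$ is affine on $t_z$,
\[
h_z^{d-2}|u_{j(z)}(z)-w_z|^2\lesssim h_{j(z)}^{-2}\|u_{j(z)}-w\|_{t_z}^2+h_z^{-2}\|w-w_z\|_{\omega_z^K}^2 .
\]
A given element of $\cT_j$ is chosen for at most $d+1$ vertices $z$. So
\begin{equation}\label{eq:means}
\sum_{z\in K}h_z^{d-2}|u_{j(z)}(z)-w_z|^2\lesssim|w|_{1,K}^2+\sum_{j=0}^Jh_j^{-2}\|w-u_j\|_K^2 .
\end{equation}

If $z,z'$ are vertices of $T\subset K$, then $h_T^d|w_z-w_{z'}|^2\lesssim\|w-w_z\|_T^2+\|w-w_{z'}\|_T^2$. With \eqref{eq:poinc}, this shows that $|\sum_zw_z\varphi_z|_{1,K}\lesssim|w|_{1,K}$. The inverse inequality for $u-\sum_zw_z\varphi_z$ then gives
\[
|u|_{1,K}^2\lesssim|w|_{1,K}^2+\sum_{z\in K}h_z^{d-2}|u(z)-w_z|^2 ,
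\]
and \eqref{eq:tr1} follows from \eqref{eq:means} and the triangle inequality.

For \eqref{eq:tr2}, take $w=u$. Then $h_z^{d}|u(z)-w_z|^2\lesssim\|u-w_z\|_{\omega_z^K}^2$, and it remains to combine \eqref{eq:poinc} with \eqref{eq:means}.
\end{proof}

\end{document}
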